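\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\qb}[2]{\binom{#1}{#2}_{\!q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Inj}{Inj}
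\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Deligne categories for the finite general linear group in positive characteristic: the abelian universal property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entova-Aizenbud and Heidersdorf showed that Knop's category $\underline{\Rep}(GL_t(\F_q))$ is freely generated, as a Karoubian symmetric monoidal category over $\mathbb C$, by an $\F_q$-linear Frobenius space of dimension $t$. We prove an abelian form of this universal property in every positive characteristic $\ell$ prime to $q$.

The dimension has to be refined to a rank $\nu\in\Z/e\times\Z_\ell$, where $e$ is the order of $q$ modulo $\ell$. For each $\nu$ we construct a pre-Tannakian category $\cT_\nu$. Every $\F_q$-linear Frobenius space in a pre-Tannakian category comes, by an essentially unique exact functor, from exactly one of the categories $\cT_\nu$ or $\Rep(GL_n(\F_q))$.
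\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Interpolation categories allow one to treat the rank of a group as a parameter. Deligne \cite{De} constructed such a category for the symmetric groups. Knop \cite{Kn} found many more, among them a category $\cK_t=\underline{\Rep}(GL_t(\F_q))$ which specializes to $\Rep(GL_n(\F_q))$ at $t=q^n$. Entova-Aizenbud and Heidersdorf \cite{EH1} characterized $\cK_t$ over $\mathbb C$: each $\F_q$-linear Frobenius space $\V$ of dimension $t$ in a Karoubian rigid symmetric monoidal (SM) category $\cC$ determines a SM functor $F_\V:\cK_t\to\cC$.

This says nothing about kernels and cokernels. When $\cC$ is pre-Tannakian, one wants an \emph{exact} functor out of a universal abelian category. In characteristic zero such a statement is announced in \cite{EH1}. It follows from the abelian envelope constructed by Harman and Snowden \cite{HS1} (see also \cite{FG,HS3}), and the tensor ideals of $\cK_t$ are determined in \cite{EH2}.

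In positive characteristic the known results concern the symmetric groups. Deligne's modular categories depend on a $p$-adic parameter, by work of Harman \cite{Ha}. The recent preprint \cite{DPC} produces exact functors out of them from \'etale algebras of the corresponding $p$-adic dimension. We do not use these results, and we know of no earlier universal property of this kind for $GL_n(\F_q)$.

Let $k$ be an algebraically closed field of characteristic $\ell>0$ with $\ell\nmid q$. Let $e$ be the order of $q$ in $k^\times$, and put $\Omega=\Z/e\times\Z_\ell$. A Frobenius space $\V$ in a pre-Tannakian category over $k$ has a ``Grassmannian of $j$-dimensional subspaces'' for each $j$. We call $\V$ \emph{infinite} if all of them are non-zero. Their dimensions are the Gaussian binomial coefficients $\qb{\nu}{j}\in k$ for a unique $\nu\in\Omega$, the \emph{rank} of $\V$. The dimension $t=q^\nu$ of $\V$ only sees the first coordinate of $\nu$.

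Write $\Frob(\cC)$ for the groupoid of $\F_q$-linear Frobenius spaces in $\cC$, and $\Ex^\otimes$ for groupoids of exact SM functors. Our main result is the following.

\begin{introthm}[see Theorems \ref{thm:pretan} and \ref{thm:univ}]\label{thm:A}
For every $\nu\in\Omega$ there is a pre-Tannakian category $\cT_\nu$ over $k$, containing $\cK_{q^\nu}$ as a full SM subcategory, with the following property. For every pre-Tannakian category $\cC$ over $k$, evaluation at the generating object is an equivalence
\[
\coprod_{n\ge0}\Ex^\otimes\bigl(\Rep(GL_n(\F_q)),\cC\bigr)\ \sqcup\ \coprod_{\nu\in\Omega}\Ex^\otimes(\cT_\nu,\cC)\ \xrightarrow{\ \sim\ }\ \Frob(\cC).
\]
The functors out of $\cT_\nu$ correspond to the infinite Frobenius spaces of rank $\nu$.
\end{introthm}

The theorem rests on an effective criterion for exactness. Let $F_n$ be the functor attached to the permutation module $k[\F_q^n]$.

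\begin{introthm}[see Theorem \ref{thm:compare}]\label{thm:B}
Let $\V$ be infinite of rank $\nu$ and let $a\ge1$. Choose $N$ with $e\ell^N>2a$, and $n\ge a(2a+1)$ with $n\equiv\nu\pmod{e\ell^N}$. A complex in $\cK_{q^\nu}$ whose terms are summands of sums of the first $a$ tensor powers of the generator and the unit becomes exact under $F_\V$ if and only if it becomes exact under $F_n$.
\end{introthm}

Coulembier \cite{Co} showed that faithful functors to tensor categories are in general classified by a family of \emph{local abelian envelopes}. For pre-Tannakian targets, Theorem \ref{thm:A} determines this family for $\cK_t$.

\begin{introcor}\label{cor:C}
The category $\cK_t$ over $k$ admits a SM functor to a pre-Tannakian category if and only if $t$ is a power of $q$ in $k$. In that case every faithful such functor factors through exactly one $\cT_\nu$ with $q^\nu=t$. These $\nu$ are parametrized by $\Z_\ell$, so $\cK_t$ has no abelian envelope.
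\end{introcor}

We outline the proof. We compare $\V$ with $k[\F_q^n]$ through a natural transformation between $F_\V$ and $F_n$. It is defined only on small tensor powers, has coefficients in an object of $\cC$, and is non-zero on the unit. This is a categorical $q$-analogue of the \emph{designs} used in proof complexity for the pigeonhole principle, in particular by Beame and Riis \cite{BR}, and we keep the name.

A design is built one tensor power at a time. The obstruction at the $a$-th step lies in the first cohomology of a complex of $GL_a(\F_q)$-coinvariants. Since $\ell$ may divide the order of this group, coinvariants are not exact. The main work is to show that the obstruction nevertheless vanishes after averaging over a unipotent group.

Two questions remain open here. The first is the case $\ell\mid q$, where the same limit has objects of infinite length (Section \ref{ssec:defining}). The second concerns ultraproducts. By construction $\cT_\nu$ maps faithfully and exactly to any non-principal ultraproduct of the categories $\Rep(GL_n(\F_q))$ along a sequence with $n\to\infty$ and $n\to\nu$. We do not prove that its image, after extension of scalars, is full or closed under subobjects.

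\subsection{Structure of the paper}
Section \ref{sec:notn} fixes notation and recalls the results we quote. In Section \ref{sec:frob} we describe Frobenius spaces in pre-Tannakian categories and define their rank. Section \ref{sec:van} contains the vanishing theorem. In Section \ref{sec:designs} we construct designs and prove Theorem \ref{thm:B}. In Section \ref{sec:univ} we construct $\cT_\nu$ and prove Theorem \ref{thm:A} and Corollary \ref{cor:C}.

\section{Notation}\label{sec:notn}

The field $k$ and the numbers $\ell,e$ are as in the introduction. All categories and functors are $k$-linear.

\subsection{Finite linear groups}
Put $G_n=GL_n(\F_q)$. The letters $A,B,J$ denote finite-dimensional $\F_q$-spaces. For any $\F_q$-space $V$ we write $\Inj(A,V)$ for the set of linear injections and $\Gr_j(V)$ for the set of $j$-dimensional subspaces. Since $e$ is prime to $\ell$, we have $\Omega=\varprojlim_N\Z/e\ell^N$.

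The following lemma is part of the theory of quantum integer-valued polynomials \cite{HH}.

\begin{lemma}\label{lem:binom}
For $j<e\ell^N$ the function $n\mapsto\qb nj\in k$ factors through $\Z/e\ell^N$. As $j\ge 0$ varies, these functions form a basis of the algebra of locally constant functions $\Omega\to k$.
\end{lemma}

\begin{proof}
We have $\prod_{i=0}^{n-1}(1+q^ix)=\sum_jq^{j(j-1)/2}\qb njx^j$. A product of $e\ell^N$ consecutive factors equals $(1-(-x)^e)^{\ell^N}$, which is $1$ modulo $x^{e\ell^N}$. This gives the periodicity. The matrix $\bigl(\qb nj\bigr)_{0\le n,j<e\ell^N}$ is unitriangular, which gives the rest.
\end{proof}

\begin{definition}
Let $a\ge1$ and $\nu\in\Omega$. An integer $n$ is \emph{$a$-close} to $\nu$ if $n\ge a(2a+1)$ and $n\equiv\nu\pmod{e\ell^N}$ for some $N$ with $e\ell^N>2a$.
\end{definition}

There are infinitely many such $n$, and they satisfy $q^n=q^\nu$ and $\qb nj=\qb\nu j$ in $k$ for $j\le2a$. An $(a+1)$-close integer is $a$-close.

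\subsection{SM categories and \'etale algebras}
A \emph{pre-Tannakian} category is a rigid abelian SM category with $\End(\one)=k$ in which all objects have finite length. Its unit is simple, tensoring with a non-zero object is exact and faithful, and exact SM functors between such categories are faithful. An \'etale algebra is the same thing as a special commutative Frobenius algebra.

\begin{theorem}[Harman--Snowden {\cite[Theorem 1.3 and \S1.4]{HS2}}]\label{thm:HS}
Let $\cC$ be pre-Tannakian. There are a pro-oligomorphic group $H$, a $k$-valued measure $\mu$ for $H$, and a SM functor $\underline{\mathrm{Perm}}(H,\mu)\to\cC$, $Y\mapsto\cO(Y)$, which induces an anti-equivalence between finitary smooth $H$-sets and \'etale algebras in $\cC$.
\end{theorem}

All $H$-sets will be finitary and smooth. The measure is defined on subsets stable under an open subgroup. It is additive, multiplicative in fibrations, and counts points on finite sets. The categorical dimension of $\cO(Y)$ is $\mu(Y)$.

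An invariant function on $Y\times Y'$ is the integral kernel of a morphism $\cO(Y)\to\cO(Y')$, and kernels compose by integration. A map $f$ of $H$-sets gives an algebra morphism $f^*$ and its dual $f_*$, which is integration over the fibres. We write morphisms as operations on functions; such formulas abbreviate identities between kernels. For $\cC=\mathrm{Vec}_k$ all sets are finite and integrals are sums.

We need two standard facts.
\begin{enumerate}
\item[(E1)] If $Y$ is an orbit, the $\cO(Y)$-modules in $\cC$ form a pre-Tannakian category, and base change to it is exact and faithful. (Modules are rigid because $\cO(Y)$ is separable.)
\item[(E2)] If a finite group $\Gamma$ acts on $Y$, then pull-back and push-forward give $\cO(Y/\Gamma)\cong\cO(Y)^\Gamma$ and $\cO(Y)_\Gamma\cong\cO(Y/\Gamma)$. If the action is free, the functor $W\mapsto(\cO(Y)\otimes W)_\Gamma$ is exact on $\Rep(\Gamma)$.
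\end{enumerate}
To see (E2), note that $\cO(Y)$ is faithfully flat over $\cO(Y/\Gamma)$ by (E1). Descent gives the first isomorphism and duality the second. For a free action, base change to $\cO(Y)$ turns the functor into $W\mapsto\cO(Y)\otimes W$.

\subsection{The Karoubian Deligne category}\label{ssec:K}
Let $t\in k$. We use Knop's indexing; see \cite[\S8.2]{EH1}. There are objects $[j]$, $j\ge0$, with $[i]\otimes[j]=[i+j]$. The space $\Hom([i],[j])$ has a basis $h_R$ indexed by the subspaces $R\subset\F_q^i\oplus\F_q^j$. For $S\subset\F_q^j\oplus\F_q^l$ one sets $h_Sh_R=t^dh_{S\diamond R}$, where $S\diamond R$ is the image, and $d$ the dimension of the kernel, of $R\times_{\F_q^j}S\to\F_q^i\oplus\F_q^l$. The additive Karoubi envelope is $\cK_t$. Let $\cK_t^{\le a}$ be the full subcategory of summands of sums of $[0],\dots,[a]$.

For $t=q^n$ the functor $F_n:\cK_t\to\Rep(G_n)$ is full, and it is injective on $\Hom([i],[j])$ when $n\ge i+j$. The proof in \cite[\S3.1]{EH1} is a unitriangular change of basis and works over any field.

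For an additive category $\mathcal A$ let $\Ab(\mathcal A)$ be Freyd's free abelian category; see \cite[\S4]{BK}. Additive functors from $\mathcal A$ to an abelian category, and natural transformations between them, extend uniquely to exact functors on $\Ab(\mathcal A)$ and natural transformations between these. We use the same letter for a functor and its extension. Every object of $\Ab(\mathcal A)$ is a subquotient of an object of $\mathcal A$.

By the universal property, $\Ab(\cK_t)$ is the filtered colimit of the categories $\Ab(\cK_t^{\le a})$. An object or finite diagram has \emph{level $\le a$} if it comes from $\Ab(\cK_t^{\le a})$.

\section{Frobenius linear spaces}\label{sec:frob}

In this section $\cC$ is pre-Tannakian and $(H,\mu)$ is as in Theorem \ref{thm:HS}.

\subsection{Frobenius spaces as vector spaces}
An \emph{$\F_q$-linear Frobenius space}, or Frobenius space for short, is defined in \cite[\S5.1]{EH1}. It is an \'etale algebra $\V$ with an addition, a zero and scalar multiplications. These are coalgebra morphisms, they satisfy the axioms of a vector space, and they obey some further relations involving the product of $\V$.

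Coalgebra morphisms between \'etale algebras are the maps $f_*$. Hence $\V=\cO(V)$ for an $H$-set $V$ with an $H$-invariant $\F_q$-linear structure. We call such a $V$ an \emph{$H$-space}. Conversely, every $H$-space gives a Frobenius space, because the further relations only express the injectivity of $0\to V$, of non-zero scalars and of translations. Any finite-dimensional space with trivial action is an $H$-space.

We record the theorem of \cite{EH1} in our setting.

\begin{proposition}\label{prop:EH}
Evaluation at $[1]$ is an equivalence between SM functors $\cK_t\to\cC$ and Frobenius spaces of dimension $t$ in $\cC$.
\end{proposition}

\begin{proof}
Given $V$ with $\mu(V)=t$, let $F_V$ send $[j]$ to $\cO(V^j)$ and $h_R$ to the morphism whose kernel is the indicator function of $R\otimes V$. The fibres of $(R\otimes V)\times_{V^j}(S\otimes V)\to(S\diamond R)\otimes V$ are copies of $V^d$ and have measure $t^d$. So $F_V$ is a functor, and it is clearly SM.

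By \cite[\S\S5.1, 8.1]{EH1}, $[1]$ is a Frobenius space and each $h_R$ is obtained from its structure maps by compositions and tensor products. These identities hold over $\Z[t]$, hence over $k$. So a SM functor is determined by its value on $[1]$, and isomorphisms of Frobenius spaces extend uniquely.
\end{proof}

Put $T_V(A)=\cO(\Inj(A,V))$. Sorting linear maps by their kernels gives
\begin{equation}\label{eq:split}
\cO(\Hom(A,V))=\bigoplus_{B\subset A}T_V(A/B).
\end{equation}
By M\"obius inversion, the indicator function of $\Inj(A,V)$ is an integral combination of those of the subsets $\Hom(A/B,V)$. Thus $T_V(\F_q^j)=F_V\{j\}$ for a $G_j$-stable summand $\{j\}$ of $[j]$ that does not depend on $V$.

\subsection{Rank}
Define
\[
b_j(V)=\mu(\Gr_j(V))=\dim_\cC\,(F_V\{j\})_{G_j}.
\]
We call $\V$ \emph{infinite} if $V$ is infinite, that is, if $F_V\{j\}\ne0$ for all $j$. This property and the numbers $b_j$ are preserved by exact SM functors.

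\begin{lemma}\label{lem:rank}
\begin{enumerate}
\item There is a unique $\nu\in\Omega$, the \emph{rank} of $V$, with $b_j(V)=\qb\nu j$ for all $j$. Moreover $\mu(V)=q^\nu$.
\item If $S\subset V$ has finite dimension $s$, then $\mu(\Gr_j(V/S))$ depends only on $s$, $j$ and $b_0(V),\dots,b_j(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $c_{ij}^s$ be the number of pairs of subspaces of dimensions $i$ and $j$ which span $\F_q^s$. Mapping a pair of subspaces of $V$ to its sum gives $b_ib_j=\sum_sc_{ij}^sb_s$. The Gaussian binomials satisfy the same relations. By Lemma \ref{lem:binom}, $\qb\cdot j\mapsto b_j(V)$ is a $k$-algebra homomorphism on the locally constant functions on $\Omega$. Hence it is evaluation at a unique point. Finally $\mu(V)=1+(q-1)b_1(V)$.

(2) For a line $L\subset V$, sorting subspaces by whether they contain $L$ gives
\[
\mu(\Gr_j(V))=\mu(\Gr_{j-1}(V/L))+q^j\mu(\Gr_j(V/L)).
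\]
Since $q\ne0$ in $k$, the claim follows by induction on $j$ and $s$.
\end{proof}

\section{A vanishing theorem}\label{sec:van}

The purpose of this section is to prove Theorem \ref{thm:vanish}, which will remove the obstructions to constructing designs.

\subsection{Modules and their products}
A \emph{module} is a contravariant functor $T$ on the category of finite-dimensional $\F_q$-spaces and injections. Unless stated otherwise its values are finite-dimensional $k$-vector spaces. The maps $T(A)\to T(J)$ for $J\subset A$ are called restrictions. We write $T^{\le j}$ for the submodule which agrees with $T$ in dimensions $\le j$ and is zero above. A representation of $G_b$ is regarded as a module concentrated in dimension $b$.

\begin{example}
The constant module with value $k$ is denoted $\bk$. For an $H$-space $V$, the push-forward maps make $T_V$ a module with values in $\cC$. We put $X=T_{\F_q}$. Thus $X(0)=k$, $X(L)=k[L^*\setminus0]$ for a line $L$, and $X$ vanishes in higher dimensions.
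\end{example}

Extending the product of Joyal and Street \cite{JS}, put
\[
(T\circ T')(A)=\bigoplus_{B\subset A}T(B)\otimes T'(A/B).
\]
Restriction to $J$ maps the summand $B$ to the summand $B\cap J$, using the injections $B\cap J\to B$ and $J/(B\cap J)\to A/B$. This product is associative with unit $\bk^{\le0}$. On representations it is parabolic induction.

For a module $T$ define a complex $C(T)(A)$ with an action of $GL(A)$ by
\[
C^s(T)(A)=\bigoplus_{A=J_0\supsetneq J_1\supsetneq\dots\supsetneq J_s}T(J_s),
\]
\[
(dx)(J_0,\dots,J_{s+1})=\sum_{i=1}^s(-1)^{i-1}x(J_0,\dots,\widehat{J_i},\dots,J_{s+1})+(-1)^sx(J_0,\dots,J_s)|_{J_{s+1}}.
\]
Both $\circ$ and $C$ extend to bounded complexes of modules by totalization. For $A=\F_q^a$ put
\[
E_a(T_1,T_2)=\bigl(C(T_1)(A)\otimes C(T_2)(A)\bigr)_{G_a}.
\]

\begin{lemma}\label{lem:braid}
Let $P$ be a representation of $G_b$ and $T$ a module.
\begin{enumerate}
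\item There is a natural isomorphism of modules $T\circ P\cong P\circ T$.
\item $C(P\circ T)(\F_q^d)=P\circ C(T)(\F_q^{d-b})$ for $d\ge b$, and the left side is zero for $d<b$.
\item $C(\bk)(0)=k$, and $C(\bk)(A)$ is $GL(A)$-equivariantly contractible for $A\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Map the summand $T(A_0)\otimes P(A/A_0)$ to the sum of the summands $P(B)\otimes T(A/B)$ over all complements $B$ of $A_0$, using $A_0\cong A/B$ and $B\cong A/A_0$.

This commutes with restriction to $J$. Indeed, the summand $A_0$ survives only if $J+A_0=A$, and the summand $B$ survives only if $B\subset J$. If $J+A_0\ne A$, no complement of $A_0$ lies in $J$. Otherwise those that do are exactly the complements of $J\cap A_0$ in $J$.

Let $U,U'$ be the unipotent radicals of two parabolic subgroups of $G=GL(A)$ with a common Levi factor, and let $e_U,e_{U'}$ be their averaging idempotents. Howlett and Lehrer \cite[Theorem 2.4]{HL} show that right multiplication by $e_{U'}$ is an isomorphism $kGe_U\to kGe_{U'}$ when $q$ is invertible in $k$. Up to a power of $q$, our map is induced by this one for two opposite parabolic subgroups. So it is bijective.

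(2) The summand $B$ of $(P\circ T)(J)$ restricts to zero on every subspace not containing $B$. So the complex is the direct sum over $B$ of the complexes $P(B)\otimes C(T)(A/B)$.

(3) This is the shifted augmented cochain complex of the poset of proper subspaces of $A$. For $A\neq0$ that poset is a cone with invariant vertex $0$.
\end{proof}

\subsection{Good complexes}
Let $\cH_d$ be the homotopy category of bounded complexes of finite-dimensional representations of $G_d$. We say that $P$ is an \emph{extension} of $P''$ by $P'$ if there is a distinguished triangle $P'\to P\to P''\to P'[1]$. Additive functors preserve extensions; this is why we work in the homotopy category.

\begin{definition}
For $d\ge1$ and $A=\F_q^d$, the \emph{atoms} of $\cH_d$ are the regular representation and the trivial representation, both in degree $0$, and the augmentation
\[
\Theta_d=\bigl(k[A^*\setminus0]\to k\bigr)\qquad\text{in degrees $0$ and $1$.}
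\]
The \emph{good} complexes form the smallest class which contains $0$ and all $\circ$-products of atoms, and is closed under isomorphisms and extensions. The empty product $k\in\cH_0$ is included.
\end{definition}

Products of good complexes are good. The representation $k[A^*\setminus0]$ is good, being the product of the trivial representation of $G_{d-1}$ and the regular representation of $G_1$.

\begin{proposition}\label{prop:pair}
If $P,P'\in\cH_d$ are good, then $(P\otimes P')_{G_d}$ has no cohomology in positive degrees.
\end{proposition}

\begin{proof}
For $d=b+c$ fix $A_0\subset A=\F_q^d$ of dimension $b$. Let $r=r_{b,c}$ be the functor of coinvariants under the unipotent radical $U=\Hom(A/A_0,A_0)$. Call a complex of representations of $G_b\times G_c$ good if it is an iterated extension of complexes $P_1\boxtimes P_2$ with $P_1,P_2$ good.

\textbf{Step 1: $r$ preserves good complexes.} We may assume $b,c>0$. The claim is clear for the trivial representation. It holds for the regular representation because $r(kG_d)$ is free. The $U$-orbits on $A^*\setminus0$ are indexed by $(A_0^*\setminus0)\sqcup((A/A_0)^*\setminus0)$. Hence $r\Theta_d$ is an extension of $k\boxtimes k[(A/A_0)^*\setminus0]$ by $\Theta_b\boxtimes k$.

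For products we use the Mackey formula. The $U$-orbit of a subspace $B$ is determined by $B\cap A_0$ and $(B+A_0)/A_0$. Its stabilizer maps onto the product of the corresponding unipotent radicals in $GL(B)$ and $GL(A/B)$. So $r(P\circ P')$ is naturally a direct sum of componentwise products $r_{b',c'}P\circ r_{b'',c''}P'$, and Step 1 follows by induction on the number of atoms.

\textbf{Step 2: induction on $d$.} The case $d=0$ is clear. We may assume that $P$ and $P'$ are products of atoms. If $P=P_1\circ P_2$ with $P_1\in\cH_b$, $P_2\in\cH_c$ and $b,c>0$, then
\[
(P\otimes P')_{G_d}=\bigl((P_1\boxtimes P_2)\otimes rP'\bigr)_{G_b\times G_c}.
\]
We conclude by Step 1, the induction hypothesis and the K\"unneth formula. The same applies to $P'$, so we may assume that both are atoms.

If $P$ is regular, the complex is $P'$ itself, and no atom has cohomology in positive degrees. The remaining cases are
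\[
(k\otimes k)_{G_d}=k,\qquad(k\otimes\Theta_d)_{G_d}=(k\xrightarrow{\sim}k),\qquad
(\Theta_d\otimes\Theta_d)_{G_d}=\bigl(k[(A^*\setminus0)^2/G_d]\to k^2\to k\bigr).
\]
In the last complex each orbit maps to $(1,1)$ and the second map is the difference. So it is exact in degrees $1$ and $2$.
\end{proof}

\subsection{Powers of $X$}
Let $T$ be a bounded complex of modules. Call $T$ \emph{pointwise good} if every $T(A)$ is good, and \emph{$a$-good} if $C(T)(A)$ is good whenever $\dim A\le a$. For finite-dimensional $W$ the module $T_W$ is pointwise good, since its values are free. So are products of such modules, in particular the powers $X^{\circ m}$.

\begin{lemma}\label{lem:prod}
Let $T$ be $a$-good and $T'$ pointwise good. Then $T\circ T'$ and $T'\circ T$ are $a$-good. If $T'(0)$ is contractible, they are $(a+1)$-good.
\end{lemma}

\begin{proof}
The filtration of $T'$ by the $T'^{\le b}$ splits equivariantly on each $A$. Hence $C(T\circ T')(\F_q^d)$ is an iterated extension of the complexes $C(T\circ P_b)(\F_q^d)$, where $P_b=T'(\F_q^b)$. The same holds in the other order. By Lemma \ref{lem:braid}, in both orders these complexes are isomorphic to $P_b\circ C(T)(\F_q^{d-b})$. This is good if $d-b\le a$, and contractible if $P_b$ is.
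\end{proof}

\begin{proposition}\label{prop:X}
If $m\ge a(a+1)/2$, then $X^{\circ m}$ is $a$-good.
\end{proposition}

\begin{proof}
We use induction on $a$; the case $a=0$ is clear. The space $(\bk^{\le j}\circ X)(A)$ has as a basis the functionals $\lambda\in A^*$ with $\dim\ker\lambda\le j$, and restriction is restriction of functionals. Sending each $\lambda$ to $1$ gives a morphism of modules. Regard it as a complex
\[
K_j=\bigl(\bk^{\le j}\circ X\to\bk^{\le j+1}\bigr)\qquad\text{in degrees $0$ and $1$.}
\]
Then $\bk^{\le j}\circ X^{\circ(m-j)}$ is an extension of $\bk^{\le j+1}\circ X^{\circ(m-j-1)}$ by $K_j\circ X^{\circ(m-j-1)}$. So $X^{\circ m}$ is an iterated extension of $\bk^{\le m}$ and the complexes $K_j\circ X^{\circ(m-j-1)}$ for $0\le j<m$. The module $\bk^{\le m}$ is $a$-good by Lemma \ref{lem:braid}(3), since $m\ge a$.

\textbf{Let $j\ge a$.} In dimensions $\le a$, $K_j$ is the map $k[A^*]\to k$. The zero functional splits it as a map of modules. So in this range $K_j$ is homotopy equivalent to $\bk\circ kG_1$, which is $a$-good by Lemma \ref{lem:prod}. By the same lemma $K_j\circ X^{\circ(m-j-1)}$ is $a$-good.

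\textbf{Let $j<a$.} The complex $K_j(A)$ is homotopy equivalent to $k[A^*\setminus0]$ if $\dim A\le j$. It equals $\Theta_{j+1}$ if $\dim A=j+1$, and it is zero otherwise. So $K_j$ is pointwise good and $K_j(0)$ is contractible. Since $m-j-1\ge m-a\ge(a-1)a/2$, the module $X^{\circ(m-j-1)}$ is $(a-1)$-good by induction. By Lemma \ref{lem:prod} the product is $a$-good.
\end{proof}

\subsection{Averaging}\label{ssec:avg}
Let $V$ be an $H$-space. A \emph{fixed flag of length $m$} is a chain $L_0\subset\dots\subset L_m\subset V$ of finite-dimensional subspaces, fixed pointwise by $H$, with $\dim L_i/L_{i-1}=1$ for $1\le i\le m$. Filter $V$ by $0\subset L_0\subset\dots\subset L_m\subset V$.

Call two injections $A\to V$ equivalent if they induce the same filtration on $A$ and the same map of associated graded spaces. The class of $\phi$ is a coset of the space of maps $A\to V$ that lower the filtration. These maps take values in $L_m$, so the class is finite and its size is a power of $q$. Averaging over classes defines an idempotent $\pi$ of $T_V(A)$ with symmetric kernel.

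\begin{lemma}\label{lem:avg}
The idempotent $\pi$ commutes with the push-forward and pull-back maps attached to injections $J\to A$. As a module,
\[
\pi T_V\cong T_{L_0}\circ X^{\circ m}\circ T_{V/L_m}.
\]
\end{lemma}

\begin{proof}
Restriction to $J$ maps the class of $\phi$ onto the class of $\phi|_J$ by an affine map, so all its fibres have the same size. Thus $\pi$ commutes with push-forward, and by transposition with pull-back. Push-forward to the set of classes identifies $\pi T_V(A)$ with $\cO$ of that set, compatibly with restrictions. A class is a filtration of $A$ together with injections of its graded pieces into $L_0$, the $m$ lines $L_i/L_{i-1}$, and $V/L_m$. This gives the stated product.
\end{proof}

\begin{theorem}\label{thm:vanish}
Let $V_1,V_2$ be $H$-spaces with fixed flags of length $m\ge a(a+1)/2$, and let $\pi_1,\pi_2$ be the associated idempotents. Then $E_a(\pi_1T_{V_1},\pi_2T_{V_2})$ has no cohomology in positive degrees.
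\end{theorem}

\begin{proof}
Write $\pi_iT_{V_i}=T_i\circ T_{W_i}$ as in Lemma \ref{lem:avg}, where $T_i=T_{L_0}\circ X^{\circ m}$ and $W_i=V_i/L_m$ are formed from the flag in $V_i$. Filter each $T_{W_i}$ by dimension. These filtrations split equivariantly on each $A$, so they induce a termwise split filtration of $E_a$. It suffices to treat the graded pieces.

The piece of $T_{W_i}$ in dimension $c$ is $(\cO(\Inj(\F_q^c,W_i))\otimes kG_c)_{G_c}$. Hence the graded pieces of $E_a$ are
\[
\Bigl(\cO\bigl(\Inj(\F_q^{c_1},W_1)\times\Inj(\F_q^{c_2},W_2)\bigr)\otimes E_a(T_1\circ kG_{c_1},\,T_2\circ kG_{c_2})\Bigr)_{G_{c_1}\times G_{c_2}}.
\]
The modules $T_i\circ kG_{c_i}$ are $a$-good by Proposition \ref{prop:X} and Lemma \ref{lem:prod}. By Proposition \ref{prop:pair}, the inner complex has no cohomology in positive degrees. The functor applied to it is exact by (E2).
\end{proof}

\section{Designs}\label{sec:designs}

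Let $V_1,V_2$ be $H$-spaces with $\mu(V_1)=\mu(V_2)=t$. In this section we abbreviate $F_{V_i}$ to $F_i$ and $T_{V_i}$ to $T_i$.

\subsection{Definition}

\begin{definition}
The \emph{object of designs of level $a$} is the subobject
\[
\cD_a=\cD_a(V_1,V_2)\subset\bigoplus_{j\le a}\underline{\Hom}(F_1[j],F_2[j])
\]
such that morphisms $Q\to\cD_a$ are natural transformations $Q\otimes F_1\to F_2$ on $\cK_t^{\le a}$. We have restriction maps $\cD_a\to\cD_{a-1}$, and $\cD_0=\one$.
\end{definition}

A \emph{partial isomorphism} is a linear isomorphism $\theta$ from a finite-dimensional subspace $\dom\theta\subset V_1$ to a subspace $\im\theta\subset V_2$. We identify it with its graph. Those of rank $j$ form an $H$-set $\Pi_j$.

\begin{lemma}\label{lem:design}
$\cD_a$ is the subobject of $\bigoplus_{j\le a}\cO(\Pi_j)$ defined by the equations
\begin{equation}\label{eq:D}
\int_{\theta\supset\theta',\ \dom\theta=S_1}D(\theta)=D(\theta'),\qquad
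\int_{\theta\supset\theta',\ \im\theta=S_2}D(\theta)=D(\theta').
\end{equation}
Here $S_1\supset\dom\theta'$ and $S_2\supset\im\theta'$ range over subspaces of dimension $\le a$.
\end{lemma}

\begin{proof}
A natural transformation restricts to morphisms $Q\otimes T_1(A)\to T_2(A)$, for $\dim A\le a$, which commute with push-forward and pull-back along injections. Conversely, such a family extends to the objects $\cO(\Hom(A,V_i))$ by \eqref{eq:split}. The extension commutes with push-forward and pull-back along arbitrary linear maps of spaces of dimension $\le a$.

A subspace $R\subset\F_q^i\oplus\F_q^j$ is a fibre product $B_1\times_BB_2$ for a diagram
\[
\F_q^i\hookleftarrow B_1\twoheadrightarrow B\twoheadleftarrow B_2\hookrightarrow\F_q^j.
\]
So $F_V(h_R)$ is a composite of four such pull-backs and push-forwards, and the extension is natural on $\cK_t^{\le a}$.

It remains to write out the conditions on the family. Commuting with $GL(A)$ means that the kernel $D(\phi_1,\phi_2)$ depends only on $\theta=\phi_2\phi_1^{-1}$. Commuting with push-forward and with pull-back are the two equations \eqref{eq:D}.
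\end{proof}

\begin{example}
Let $V_1$ and $V_2$ be finite. An isomorphism $g:V_1\to V_2$ gives a design of every level: $D(\theta)=1$ if $\theta\subset g$, and $D(\theta)=0$ otherwise. For any design of level $a$, summing \eqref{eq:D} gives $b_j(V_1)D(0)=b_j(V_2)D(0)$ for $j\le a$. We will see that in large dimension this is the only obstruction to $D(0)=1$.
\end{example}

\subsection{The obstruction}
Put $E_a=E_a(T_1,T_2)$, and let $E^{i,j}$ be the terms of the underlying double complex, with differentials $d_1,d_2$.

\begin{proposition}\label{prop:obs}
Let $a\ge1$ and assume $b_j(V_1)=b_j(V_2)$ for $j\le a$. Then there is an exact sequence
\[
\cD_a\to\cD_{a-1}\to H^1(E_a).
\]
If $V_1,V_2$ have fixed flags, the idempotent $\pi=\pi_1\otimes\pi_2$ acts on all three terms and commutes with both maps.
\end{proposition}

\begin{proof}
We first describe the low terms of $E_a$, then write down the obstruction, and finally check that it is a cocycle.

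\textbf{Step 1: the terms.} By (E2), each $E^{i,j}$ is $\cO$ of a set of $G_a$-orbits. These sets are as follows.
\begin{itemize}
\item For $E^{0,0}$, the set $\Pi_a$.
\item For $E^{1,0}$, the pairs $(\theta',A_2)$ with $\im\theta'\subsetneq A_2\in\Gr_a(V_2)$.
\item For $E^{2,0}$, the triples $(\theta'',S_2,A_2)$ with $\im\theta''\subsetneq S_2\subsetneq A_2\in\Gr_a(V_2)$.
\item For $E^{1,1}$, the triples $(S_1,S_2,\theta_0)$, where $S_i\subset V_i$ has dimension $<a$, where $\theta_0\subset S_1\times S_2$ is a partial isomorphism, and where $s:=\dim S_1+\dim S_2-\rk\theta_0\le a$.
\end{itemize}
The terms $E^{0,1}$ and $E^{0,2}$ are symmetric. In the last case, two subspaces of $\F_q^a$ with injections into $V_1$ and $V_2$ are sent to their images and the identification along their intersection.

The group $G_a$ acts freely on the sets underlying $E^{0,0}$, $E^{1,0}$ and $E^{0,1}$. So the differentials out of these terms are given by the same pull-backs and push-forwards on the sets of orbits.

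\textbf{Step 2: the obstruction.} Define $o=(o_1,o_2):\cD_{a-1}\to E^{1,0}\oplus E^{0,1}$ by
\[
o_1(D)(\theta',A_2)=D(\theta'),\qquad o_2(D)(\theta',A_1)=D(\theta').
\]
For $x\in E^{0,0}$, the value $(d_1x)(\theta',A_2)$ is the integral of $x(\theta)$ over $\theta\supset\theta'$ with $\im\theta=A_2$, and similarly for $d_2$. By Lemma \ref{lem:design}, $\cD_a$ is therefore the subobject of $\cD_{a-1}\oplus E^{0,0}$ given by $dx=o(D)$. The exact sequence follows once we know that $d\circ o=0$.

Before passing to orbits, $o_1(D)$ is the $G_a$-invariant kernel $(\psi_1,\phi_2)\mapsto D(\psi_1,\phi_2|_J)$ for $J\subsetneq\F_q^a$. It is obtained from $D$ by pull-back, and invariants are identified with coinvariants by the norm. The same holds for $o_2$. So the statement about $\pi$ follows from Lemma \ref{lem:avg}.

\textbf{Step 3: the cocycle condition.} In $E^{2,0}$ we have
\[
(d_1o_1D)(\theta'',S_2,A_2)=D(\theta'')-\int_{\theta'\supset\theta'',\ \im\theta'=S_2}D(\theta'),
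\]
which vanishes by \eqref{eq:D}. The component in $E^{0,2}$ is symmetric. It remains to show that $d_2o_1D=d_1o_2D$ in $E^{1,1}$.

Fix $(S_1,S_2,\theta_0)$. Let $u_1(\theta_0)$ be the integral of $D(\theta')$ over all $\theta'$ with $\dom\theta'=S_1$ and $\theta'\cap(S_1\times S_2)=\theta_0$. Define $u_2(\theta_0)$ in the same way with $\im\theta'=S_2$ in place of $\dom\theta'=S_1$.

The value of $d_2o_1D$ at $(S_1,S_2,\theta_0)$ is the integral of $D(\theta')$ over the pairs $(\theta',A_2)$, where $\theta'$ is as in the definition of $u_1$ and $A_2\supset\im\theta'+S_2$. The space $\im\theta'+S_2$ has dimension $s$. By Lemma \ref{lem:rank}(2), the set of possible $A_2$ has a measure $c$ which depends only on $a$, $s$ and $b_0(V_2),\dots,b_a(V_2)$. So the value is $c\,u_1(\theta_0)$. By the hypothesis on the $b_j$, the value of $d_1o_2D$ is $c\,u_2(\theta_0)$ with the same $c$.

Finally, \eqref{eq:D} gives, for $i=1,2$,
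\[
\sum_{\theta_0\subset\theta_1\subset S_1\times S_2}u_i(\theta_1)=D(\theta_0),
\]
where $\theta_1$ runs over a finite set of partial isomorphisms. This system is unitriangular, so $u_1=u_2$.
\end{proof}

\subsection{Existence of designs}

\begin{theorem}\label{thm:exist}
Assume that $V_1,V_2$ have $\F_q$-dimension at least $a(a+1)/2$, possibly infinite, and that $b_j(V_1)=b_j(V_2)$ for $j\le a$. Then $\cD_a(V_1,V_2)\to\one$ is an epimorphism.
\end{theorem}

\begin{proof}
Let $m=a(a+1)/2$ and choose an orbit $Y\subset\Inj(\F_q^m,V_1)\times\Inj(\F_q^m,V_2)$. By (E1) we may check the claim after base change to $\cO(Y)$, which commutes with the formation of $\cD_a$ and preserves the $b_j$. After this base change each $V_i$ contains $m$ independent invariant vectors, and so a fixed flag of length $m$.

By Proposition \ref{prop:obs}, the sequences $\pi\cD_j\to\pi\cD_{j-1}\to H^1(\pi E_j)$ are exact for $1\le j\le a$. The last term vanishes by Theorem \ref{thm:vanish}. Since $\pi\cD_0=\one$, the result follows.
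\end{proof}

For finite spaces we will also need to extend designs that are not averaged. Here $\cC=\mathrm{Vec}_k$, and $\cD_a(\F_q^n,\F_q^n)$ is the endomorphism algebra of the functor $F_{\F_q^n}$ on $\cK_{q^n}^{\le a}$.

\begin{lemma}\label{lem:surj}
Let $a\le b$. For all sufficiently large $n$ the map $\cD_b(\F_q^n,\F_q^n)\to\cD_a(\F_q^n,\F_q^n)$ is surjective.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:obs} it is enough to show, for each $j$, that $H^1(E_j(T_W,T_W))=0$ when $\dim W$ is large. The complex $E_j(T_W,T_W)$ is covariant for injections of $W$, and its terms are $VI$-modules generated in dimensions $\le2j$. Submodules of finitely generated $VI$-modules over a field are finitely generated \cite{PS,SS}. So $H^1$ is finitely generated.

Let $W\subset W'$ have codimension $m\ge j(j+1)/2$, and choose a flag from $L_0=W$ to $L_m=W'$. An injection into $L_0$ is alone in its class, so $T_W\to T_{W'}$ lands in $\pi T_{W'}$. By Theorem \ref{thm:vanish}, the induced map on $H^1$ is zero. A finitely generated $VI$-module with this property vanishes in large dimensions.
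\end{proof}

\subsection{Comparing two Frobenius spaces}

\begin{theorem}\label{thm:compare}
Assume that $V_1,V_2$ have $\F_q$-dimension at least $a(2a+1)$, and that $b_j(V_1)=b_j(V_2)$ for $j\le2a$.
\begin{enumerate}
\item There are objects $Q,Q'$ of $\cC$, an epimorphism $\varepsilon:Q\to\one$, and natural transformations
\[
Q\otimes F_1\to Q'\otimes F_2\to F_1
\]
on $\cK_t^{\le a}$ whose composite is $\varepsilon\otimes\id$.
\item For $Z\in\Ab(\cK_t^{\le a})$ we have $F_1Z=0$ if and only if $F_2Z=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take $Q=\cD_{2a}(V_1,V_2)$ and $Q'=\cD_a(V_2,V_1)$. The map $\varepsilon:Q\to\cD_0=\one$ is an epimorphism by Theorem \ref{thm:exist}. For $M,M'\in\cK_t^{\le a}$, the component of the universal design at $M\otimes M'^*$ is a morphism
\[
Q\to\underline{\Hom}(F_1M,F_2M)\otimes\underline{\Hom}(F_2M',F_1M').
\]
It is natural in $M$ and in $M'$ separately. Since the tensor product is exact, we obtain a morphism $Q\to\cD_a(V_1,V_2)\otimes Q'$. Applying first the left factor and then the right one gives the two transformations. Their composite at $M$ is $\varepsilon\otimes\id$, because the design commutes with the evaluation $M\otimes M^*\to[0]$.

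(2) The transformations in (1) extend to $\Ab(\cK_t^{\le a})$. If $F_2Z=0$, then the epimorphism $\varepsilon\otimes\id:Q\otimes F_1Z\to F_1Z$ is zero, so $F_1Z=0$. The hypotheses are symmetric in $V_1$ and $V_2$.
\end{proof}

Theorem \ref{thm:B} is the case where $V_2=\F_q^n$ with trivial action and $Z$ is a cohomology object of the given complex.

\section{Universal properties}\label{sec:univ}

Fix $\nu\in\Omega$ and write $\cK=\cK_{q^\nu}$. From now on $F_n$ again denotes the functor attached to $k[\F_q^n]$, and ``close'' means close to $\nu$.

\subsection{Construction of the abelian category}
Barbieri-Viale and Kahn \cite[Proposition 4.4 and Theorem 5.1]{BK} construct a Serre quotient $\mathsf T(\cK)$ of $\Ab(\cK)$ which is a rigid abelian SM category. Every SM functor from $\cK$ to a rigid abelian SM category extends uniquely to an exact SM functor on $\mathsf T(\cK)$. The quotient of $\mathsf T(\cK)$ by a Serre tensor ideal is again a rigid abelian SM category \cite[Proposition 3.5]{BK}.

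\begin{definition}
Let $\cN_\nu\subset\mathsf T(\cK)$ consist of the objects $Z$ for which there is a $b$ such that $F_nZ=0$ for all $b$-close $n$. This is a Serre tensor ideal. We put $\cT_\nu=\mathsf T(\cK)/\cN_\nu$ and denote the image of $[1]$ by $\V_\nu$.
\end{definition}

Thus $\cT_\nu$ is a Serre quotient of $\Ab(\cK)$. Applying Theorem \ref{thm:compare} to pairs of finite spaces gives the following criterion.

\begin{lemma}\label{lem:test}
Let $Z\in\Ab(\cK)$ have level $\le a$ and let $n$ be $a$-close. Then $Z$ vanishes in $\cT_\nu$ if and only if $F_nZ=0$. \qed
\end{lemma}

\subsection{Finiteness}

\begin{theorem}\label{thm:pretan}
The functor $\cK\to\cT_\nu$ is fully faithful, and $\cT_\nu$ is pre-Tannakian. The Frobenius space $\V_\nu$ is infinite of rank $\nu$.
\end{theorem}

\begin{proof}
\textbf{Full faithfulness.} A morphism of $\cK$ that vanishes in $\cT_\nu$ is killed by $F_n$ for arbitrarily large $n$. So it is zero, by Section \ref{ssec:K}.

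Let $u:M\to M'$ be a morphism in $\cT_\nu$ with $M,M'\in\cK$. Lift its graph to a subobject $Z\subset M\oplus M'$ in $\Ab(\cK)$. Choose $b$ such that $M,M'\in\cK^{\le b}$ and this diagram has level $\le b$, and let $n$ be $b$-close. The kernel and cokernel of $Z\to M$ vanish in $\cT_\nu$. By Lemma \ref{lem:test}, $F_nZ$ is then the graph of a $G_n$-map. Since $F_n$ is full, this map is $F_nu'$ for some morphism $u'$ of $\cK$.

The morphism $(-u',\id):Z\to M'$ has level $\le b$ and is killed by $F_n$. By Lemma \ref{lem:test} it vanishes in $\cT_\nu$, so $u=u'$. In particular $\End(\one)=k$.

\textbf{Finite length.} Every object of $\cT_\nu$ is a subquotient of some $M\in\cK^{\le a}$. Fix such an $M$ and an $a$-close integer $n$. We show that any chain $Z_0\subsetneq\dots\subsetneq Z_r$ of subobjects of $M$ in $\cT_\nu$ has $r\le\dim_kF_nM$.

Lift the chain to $\Ab(\cK)$, where it has level $\le b$ for some $b\ge a$. Let $n'$ be $b$-close and large enough for Lemma \ref{lem:surj}. By Lemma \ref{lem:test}, the subspaces $F_{n'}Z_i\subset F_{n'}M$ increase strictly. They are stable under $\cD_b(\F_q^{n'},\F_q^{n'})$, because natural transformations extend to $\Ab(\cK^{\le b})$. By Lemma \ref{lem:surj} they are stable under $\cD_a(\F_q^{n'},\F_q^{n'})$.

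Now regard $F_n$ and $F_{n'}$ as functors $\cK^{\le a}\to\mathrm{Vec}_k$. Theorem \ref{thm:compare}(1) provides natural transformations $f_\alpha:F_{n'}\to F_n$ and $g_\alpha:F_n\to F_{n'}$ with $\sum_\alpha g_\alpha f_\alpha=\id$. To a $\cD_a$-stable subspace $W\subset F_{n'}M$ attach the subspace
\[
\overline W=\sum_\alpha f_\alpha(W)\subset F_nM.
\]
Each $g_\beta f_\alpha$ lies in $\cD_a$, so $\sum_\beta g_\beta(\overline W)=W$. Thus $W\mapsto\overline W$ preserves strict inclusions, and $r\le\dim_kF_nM$.

\textbf{Rank.} The objects $\{j\}$ are non-zero in $\cK$, so $\V_\nu$ is infinite. The endomorphism $\dim(\{j\}_{G_j})-\qb\nu j$ of the unit of $\mathsf T(\cK)$ is killed by $F_n$ for all $(j+1)$-close $n$. So it vanishes in $\cT_\nu$.
\end{proof}

\subsection{The universal property}

\begin{theorem}\label{thm:univ}
Let $\cC$ be pre-Tannakian. Evaluation at the generating object identifies
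\begin{enumerate}
\item $\Ex^\otimes(\cT_\nu,\cC)$ with the groupoid of infinite Frobenius spaces of rank $\nu$;
\item $\Ex^\otimes(\Rep(G_n),\cC)$ with the groupoid of Frobenius spaces $\cO(V)$ with $\dim_{\F_q}V=n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition \ref{prop:EH} and the construction of $\cT_\nu$, the groupoid $\Ex^\otimes(\cT_\nu,\cC)$ is equivalent to that of the Frobenius spaces $\cO(V)$ of dimension $q^\nu$ for which $F_V$ kills $\cN_\nu$. Such a space is the image of $\V_\nu$ under an exact SM functor, so it is infinite of rank $\nu$.

Conversely, let $V$ be infinite of rank $\nu$. Then $\mu(V)=q^\nu$ by Lemma \ref{lem:rank}. Let $Z\in\cN_\nu$ have level $\le a$, and let $n$ be $a$-close. Then $F_nZ=0$ by Lemma \ref{lem:test}. Theorem \ref{thm:compare}, applied to $V$ and $\F_q^n$, gives $F_VZ=0$.

(2) This is the usual correspondence with torsors. If $\dim_{\F_q}V=n$, then $Y=\Inj(\F_q^n,V)$ is a $G_n$-torsor. The lax SM functor $W\mapsto(\cO(Y)\otimes W)^{G_n}$ becomes $W\mapsto\cO(Y)\otimes W$ after base change to $\cO(Y)$. So it is exact and SM. It sends $k[\F_q^n]$ to $\cO((Y\times\F_q^n)/G_n)=\cO(V)$.

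Conversely, let $\Phi$ be an exact SM functor with $\Phi(k[\F_q^n])=\cO(V)$. Since $F_n\{n\}\ne0=F_n\{n+1\}$, we have $\dim_{\F_q}V=n$. The functor $\Phi$ sends the algebra $\cO(G_n)=F_n\{n\}$ to $\cO(Y)$. The natural isomorphism $W\cong(\cO(G_n)\otimes W)^{G_n}$ then identifies $\Phi$ with the functor above, compatibly with isomorphisms.
\end{proof}

Every Frobenius space falls under exactly one of these cases, for exactly one $\nu$ or $n$. This proves Theorem \ref{thm:A}.

\begin{proof}[Proof of Corollary \ref{cor:C}]
The first statement follows from Lemma \ref{lem:rank}(1) and the existence of the functors $F_n$. If $\dim_{\F_q}V=n$ is finite, then $F_V$ kills $\{n+1\}$ and is not faithful. If $V$ is infinite, then $F_V$ factors through $\cT_\nu$ exactly when $\nu$ is the rank of $V$. The condition $q^\nu=t$ fixes the coordinate of $\nu$ in $\Z/e$ and leaves the one in $\Z_\ell$ free.

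An abelian envelope would map to every such $\cT_\nu$ by an exact SM functor extending the embedding of $\cK_t$. It would then have finite length, and its generator would have several different ranks.
\end{proof}

\subsection{The defining characteristic}\label{ssec:defining}
Suppose instead that the characteristic of $k$ divides $q$. Then every $F_n$ with $n\ge1$ is defined on $\cK_0$. Let $I$ be the augmentation ideal of the group algebra $k[\F_q^n]$. Its power $I^r$ is the image of the map
\[
v_1\otimes\dots\otimes v_r\mapsto\prod_i([v_i]-[0]),
\]
which comes from a morphism $[r]\to[1]$ of $\cK_0$ independent of $n$. The ideal $I$ is nilpotent and $I^n\ne0$, so $I^r\ne I^{r+1}$ for all $n\ge r$.

Hence $[1]$ has infinite length in any limit of the $F_n$ with $n\to\infty$. The hypothesis $\ell\nmid q$ therefore cannot be removed from Theorem \ref{thm:pretan}. We do not know whether a pre-Tannakian category in the defining characteristic can contain an infinite Frobenius space.

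\begin{thebibliography}{DPC}

\bibitem[BK]{BK} L.~Barbieri-Viale, B.~Kahn, \emph{A universal rigid abelian tensor category}, arXiv:2111.11217.

\bibitem[BR]{BR} P.~Beame, S.~Riis, \emph{More on the relative strength of counting principles}, in: Proof Complexity and Feasible Arithmetics, DIMACS Ser. 39, Amer. Math. Soc., 1998.

\bibitem[Co]{Co} K.~Coulembier, \emph{Homological kernels of monoidal functors}, arXiv:2107.02374.

\bibitem[De]{De} P.~Deligne, \emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, in: Algebraic Groups and Homogeneous Spaces, Tata Inst. Fund. Res., 2007, 209--273.

\bibitem[DPC]{DPC} \emph{Deligne's interpolation category in positive characteristic}, preprint, arXiv:2612.26935.

\bibitem[EH1]{EH1} I.~Entova-Aizenbud, T.~Heidersdorf, \emph{Deligne categories and representations of the finite general linear group, part 1: universal property}, arXiv:2208.00241.

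\bibitem[EH2]{EH2} I.~Entova-Aizenbud, T.~Heidersdorf, \emph{Tensor ideals of oligomorphic permutation categories}, arXiv:2611.34187.

\bibitem[FG]{FG} J.~Flake, J.~Gruber, \emph{Monoidal Ringel duality and monoidal highest weight envelopes}, arXiv:2512.19558.

\bibitem[Ha]{Ha} N.~Harman, \emph{Deligne categories as limits in rank and characteristic}, arXiv:1601.03426.

\bibitem[HH]{HH} N.~Harman, S.~Hopkins, \emph{Quantum integer-valued polynomials}, arXiv:1601.06110.

\bibitem[HS1]{HS1} N.~Harman, A.~Snowden, \emph{Oligomorphic groups and tensor categories}, arXiv:2204.04526.

\bibitem[HS2]{HS2} N.~Harman, A.~Snowden, \emph{Discrete pre-Tannakian categories}, arXiv:2304.05375.

\bibitem[HS3]{HS3} N.~Harman, A.~Snowden, \emph{Classical interpolation categories}, arXiv:2507.12216.

\bibitem[HL]{HL} R.~B.~Howlett, G.~I.~Lehrer, \emph{On Harish-Chandra induction and restriction for modules of Levi subgroups}, J. Algebra 165 (1994), 172--183.

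\bibitem[JS]{JS} A.~Joyal, R.~Street, \emph{The category of representations of the general linear groups over a finite field}, J. Algebra 176 (1995), 908--946.

\bibitem[Kn]{Kn} F.~Knop, \emph{Tensor envelopes of regular categories}, Adv. Math. 214 (2007), 571--617.

\bibitem[PS]{PS} A.~Putman, S.~Sam, \emph{Representation stability and finite linear groups}, Duke Math. J. 166 (2017), 2521--2598.

\bibitem[SS]{SS} S.~Sam, A.~Snowden, \emph{Gr\"obner methods for representations of combinatorial categories}, J. Amer. Math. Soc. 30 (2017), 159--203.

\end{thebibliography}

\end{document}
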